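# A short proof of the Simmons–Mospan theorem on every locally compact group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Simmons–Mospan theorem says that a measure on a locally compact group has the Steinhaus–Weil property if and only if it is absolutely continuous with respect to Haar measure. We prove both directions in half a page, for both $B^{-1}B$ and $BB^{-1}$, with no countability assumption on the group. The proof uses only Fubini's theorem and the basic properties of Haar measure. It avoids the Lebesgue decomposition, the modular function and the Kakutani–Kodaira theorem.

## 1. Statement and background

Let $G$ be a locally compact Hausdorff group, with left Haar measure $\lambda$ and right Haar measure $\rho$. Call a Borel measure $\mu$ *inner regular* if every Borel set $B$ satisfies
$$\mu(B)=\sup\{\mu(K): K\subseteq B \text{ compact},\ \mu(K)<\infty\}.$$

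**Theorem 1.** *For an inner regular Borel measure $\mu$ on $G$, the following are equivalent.*

- (a) $\mu\ll\lambda$.
- (b) *$BB^{-1}$ is a neighbourhood of $1$ for every Borel set $B$ with $\mu(B)>0$.*
- (c) $\mu\ll\rho$.
- (d) *$B^{-1}B$ is a neighbourhood of $1$ for every Borel set $B$ with $\mu(B)>0$.*

Every $\sigma$-finite Borel measure on a Polish space is inner regular [Ke, Theorem 17.11]. So Theorem 1 contains Theorem SM, the central theorem of Bingham and Ostaszewski [BO], which concerns regular $\sigma$-finite measures on locally compact Polish groups. It also contains Simmons's non-separable version. By inner regularity, it does not matter whether $B$ ranges over Borel sets, measurable sets, or compact sets of finite measure.

Some hypothesis on $\mu$ is needed. On $\mathbb R$, the measure that is $0$ on meagre Borel sets and $\infty$ on all others satisfies (b), by Piccard's theorem, but not (a).

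### Known proofs

That (a) implies (b) and (d) is the theorem of Steinhaus and Weil. The standard short proof is Stromberg's [St]. The converse is due to Simmons [Si]. It was rediscovered by Mospan [Mo] for $\mathbb R$, and by Bartoszewicz, Filipczak and Filipczak [BFF] for abelian groups. My description of these three papers follows [BO].

For Polish groups, the Simmons–Mospan argument as presented in [BO, §4] combines four ingredients:

- the Lebesgue decomposition;
- the theorem that inversion preserves Haar null sets, proved with the modular function (Lemma H);
- a Fubini argument (Proposition 8);
- a criterion in terms of sequences $t_n\to1$ with $\mu(Kt_n)\to0$ (Lemma 1 and Proposition 6).

For general groups, Simmons also passes to a compactly generated subgroup and then to a separable quotient, using the Kakutani–Kodaira theorem; see [BO, §8.1].

The shortest earlier proof I know is Dang's [Da], written for $\mathbb R$. It uses continuity and associativity of convolution, and reflection invariance of Lebesgue measure. It also passes through the sequential criterion, which it proves by extracting a summable subsequence. The extension to groups is remarked on there but not carried out.

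### What is new

Theorem 1 is known, and the contribution here is the proof. I keep Stromberg's argument and Simmons's idea of applying Fubini's theorem and deleting countably many null sets. The other ingredients are removed.

1. **No comparison of left and right Haar measure.** The two directions of the theorem naturally use invariance on opposite sides, which is why an inversion lemma appears in [BO]. We prove the cycle (a)⇒(b)⇒(c)⇒(d)⇒(a), in which two arrows are mirror images of the other two. The inversion lemma becomes a consequence.
2. **No structure theory.** We do not need a sequence tending to $1$, or a countable dense set. For any sequence $(s_n)$ in a compact set, the quotients $s_i^{-1}s_j$ with $i<j$ come arbitrarily close to $1$. This observation replaces the whole Kakutani–Kodaira reduction.
3. **No intermediate criterion.** The set violating (d) is written down directly, with no decomposition of $\mu$, no semicontinuity and no estimates.

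On $\mathbb R$ only the third saving applies, and the gain over [Da] is modest. The first applies in the Polish setting of [BO], and the second in the full setting of [Si].

Beketov [Be, Lemma 2] recently used a finite version of our choice of the $s_n$ to produce finitely many disjoint translates, in work on finitely additive invariant measures. His argument relies on the modular function and on completion regularity of Haar measure.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 apply the same deletion to related results and are not needed for it.

### Facts used

Haar measure is finite on compact sets, positive on nonempty open sets, outer regular, and inner regular on sets of finite measure. If a compact set $K$ lies in an open set $U$, then $tK$ and $Kt$ lie in $U$ for all $t$ near $1$.

We use Fubini's theorem in the following form [Fo, Theorem 7.26]. Given finite inner regular measures on two compact Hausdorff spaces, the indicator of a closed subset of their product has Borel partial integrals, and its two iterated integrals agree. For metrizable spaces this is a case of the ordinary Fubini theorem.

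## 2. Proof of Theorem 1

**(a)⇒(b)** (Stromberg). Take a compact $K\subseteq B$ with $\mu(K)>0$. Then $\lambda(K)>0$, so there is an open $U\supseteq K$ with $\lambda(U)<2\lambda(K)$. For all $t$ near $1$ we have $tK\subseteq U$. Since $\lambda(tK)=\lambda(K)$, the sets $tK$ and $K$ meet, and so $t\in KK^{-1}\subseteq BB^{-1}$.

**(d)⇒(a).** If (a) fails, there is a compact $K$ with $\lambda(K)=0<\mu(K)<\infty$. Put $K_t=\{x\in K: xt\in K\}$. Fubini's theorem on $K\times K^{-1}K$ gives
$$\int_G\mu(K_t)\,d\lambda(t)=\int_K\lambda(x^{-1}K)\,d\mu(x)=0. \tag{1}$$
Hence $T=\{t:\mu(K_t)>0\}$ is $\lambda$-null. In a fixed compact neighbourhood of $1$ we can therefore choose successively points
$$s_n\notin s_1T\cup\dots\cup s_{n-1}T .$$
The countable set $D=\{s_i^{-1}s_j:i<j\}$ is disjoint from $T$. The sequence $(s_n)$ has a cluster point $s$, so $1=s^{-1}s$ lies in the closure of $D$. Let
$$B=K\setminus\bigcup_{d\in D}K_d .$$
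Each $K_d$ is $\mu$-null, so $\mu(B)=\mu(K)>0$. If $x\in B$ and $d\in D$, then $xd\notin K$. Thus $B^{-1}B$ is disjoint from $D$, and so is not a neighbourhood of $1$.

**(c)⇒(d) and (b)⇒(c).** These are the two implications just proved, applied to $G$ with its multiplication reversed. ∎

If $G$ is Polish, the points $s_n$ can be skipped: take $D$ to be any countable dense subset of the dense set $G\setminus T$. Then $B^{-1}B$ even has empty interior.

## 3. Singular measures

Simmons's companion theorem ([Si, Theorem 2]; see [BO, Corollary 5]) also has a direct proof, with no quotient group.

**Theorem 2.** *For a $\sigma$-finite inner regular measure $\mu$ on a locally compact group, the following are equivalent.*

- (i) $\mu\perp\lambda$.
- (ii) *$\mu$ is concentrated on a $\sigma$-compact set $B$ such that $B^{-1}B$ and $BB^{-1}$ have empty interior.*
- (iii) *$\mu$ is concentrated on a countable union of compact sets $K$, each with $KK^{-1}$ having empty interior.*

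*Proof.* Clearly (ii) implies (iii). By Stromberg's argument the sets $K$ in (iii) are $\lambda$-null, so (iii) implies (i).

Assume (i). Then $\mu$ is concentrated on an increasing union $S=\bigcup K_n$ of compact $\lambda$-null sets of finite $\mu$-measure. Choose compact symmetric neighbourhoods $W_1\supseteq W_2\supseteq\cdots$ of $1$ with $\lambda(K_nW_n)<1/n$, and put $H=\bigcap W_n$. Each $K_nH$ is compact and $\lambda$-null.

Apply the computation (1) to the sets $\{x\in K_n:xt\in K_nH\}$. It shows that
$$S_t=\{x\in S:xt\in SH\}$$
is $\mu$-null for almost every $t$, and hence for a dense set of $t$. For each $n$, cover the compact set $K_n^{-1}K_n$ by finitely many sets $dW_n$ with $\mu(S_d)=0$. Let $D$ be the countable set of all the points $d$ used.

The set $A=S\setminus\bigcup_{d\in D}S_d$ carries $\mu$. Moreover $A^{-1}A$ misses $DH$. Indeed, $x^{-1}y=dh$ with $x,y\in A$, $d\in D$ and $h\in H$ would give $xd=yh^{-1}\in SH$.

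Let $t\in A^{-1}A$, and let $U$ be an open neighbourhood of $1$. For large $n$ we have $t\in DW_n$ and, by compactness, $W_n\subseteq HU^{-1}$. So $tU$ meets $DH$. Hence $A^{-1}A$ has empty interior.

Theorem 1, applied to $\rho$ restricted to $K_n$, shows that $\rho(K_n)=0$. The mirror argument therefore gives a Borel set $A'$ carrying $\mu$ such that $A'A'^{-1}$ has empty interior. Take for $B$ a $\sigma$-compact subset of $A\cap A'$ carrying $\mu$. ∎

## 4. Without local compactness

### Groups amenable at 1

Following Solecki [So], a Polish group $G$ is *amenable at $1$* if it has the following property. For any probability measures $\mu_n$ whose supports contain $1$, there are probability measures $\sigma$ and $\sigma_n\ll\mu_n$ such that
$$\int\sigma(Ky^{-1})\,d\sigma_n(y)\to\sigma(K)\qquad\text{for every compact }K. \tag{2}$$

Parts (i) and (ii) below are the Subcontinuity Theorem and the Shift-compactness Theorem of [BO] (Theorems 1 and 3 there). The proof of (i) is theirs, after Solecki. In (ii), one deletion replaces their inductive construction of nested compact sets and the genericity argument that follows it.

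**Theorem 3.** *Let $G$ be Polish and amenable at $1$, and let $z_n\to1$. There is a probability measure $\sigma$ with the following properties.*

- (i) *$\limsup_n\sigma(Kz_n^{-1})=\sigma(K)$ for every compact $K$.*
- (ii) *Let $E$ be universally measurable, and let $E_0$ be the set of $s\in E$ such that $sz_n\in E$ for only finitely many $n$. Then $\sigma(gE_0)=0$ for every $g\in G$. In particular, $E_0$ is left Haar null.*

*Proof.* Apply the definition to $\mu_n=\sum_{m\ge n}2^{n-1-m}\delta_{z_m}$. The integral in (2) is an average of the numbers $\sigma(Kz_m^{-1})$ with $m\ge n$, which gives "$\ge$" in (i). Every open $U\supseteq K$ contains $Kz_m^{-1}$ for large $m$, which gives "$\le$".

For (ii), $gE_0$ is the union of the universally measurable sets
$$B_n=gE\setminus\bigcup_{m\ge n}gEz_m^{-1}.$$
Let $K\subseteq B_n$ be compact and $U\supseteq K$ open. Then $Kz_m^{-1}\subseteq U\setminus K$ for large $m$. By (i), $\sigma(K)\le\sigma(U\setminus K)$, and the right side can be made arbitrarily small. Hence $\sigma(B_n)=0$. ∎

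Solecki's interior-point theorem follows. If $E^{-1}E$ is not a neighbourhood of $1$, choose $z_n\to1$ outside it. Then $E=E_0$, so $E$ is left Haar null.

### Arbitrary Polish groups

Theorem 6 of [BO] is a variant of Simmons's theorem stated in terms of an auxiliary topology from [BO2]; I do not reprove it. The following different extension needs neither that topology nor amenability. I have not found it stated, although [BO2, Theorems 3.4–3.6] are related. The Baire category step is classical; compare [Xi, Chapter 3].

A measure is *quasi-invariant* if every translate of a null set is null.

**Theorem 4.** *Let a Polish group $G$ act continuously on a Polish space $X$, and let $\mu$ be a $\sigma$-finite Borel measure on $X$. The following are equivalent.*

- (i) *$\{g:gB\cap B\ne\emptyset\}$ is a neighbourhood of $1$ for every Borel set $B$ with $\mu(B)>0$.*
- (ii) *$\mu\ll\nu$ for some finite quasi-invariant Borel measure $\nu$.*

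*Proof.* Passing to an equivalent measure, we may assume that $\mu$ is finite.

Assume (i). Let $D=\{d_1,d_2,\dots\}$ be dense in $G$, and put $\nu(A)=\sum_n2^{-n}\mu(d_nA)$. Suppose that $\nu(A)=0$, so that $\mu(DA)=0$, and let $g\in G$. The set $B=gA\setminus DA$ is disjoint from $dg^{-1}B\subseteq dA$ for every $d\in D$. Since $Dg^{-1}$ is dense, (i) gives $\mu(B)=0$, and hence $\mu(gA)=0$. Thus $\nu(A)=0$ exactly when all translates of $A$ are $\mu$-null. This proves (ii).

Assume (ii), and take a compact $K\subseteq B$ with $\mu(K)>0$. The sets $\{g:\nu(gK)\ge1/n\}$ cover $G$. They are closed, by outer regularity and compactness of $K$. By Baire's theorem, for some $n$ this set has an interior point $g_0$. Choose an open $U\supseteq K$ with $\nu(g_0(U\setminus K))<1/n$. For all $t$ near $1$ we have $tK\subseteq U$ and $\nu(g_0tK)\ge1/n$, so $tK$ meets $K$. ∎

## References

[BFF] A. Bartoszewicz, M. Filipczak, T. Filipczak, On supports of probability Bernoulli-like measures, *J. Math. Anal. Appl.* 462 (2018), 26–35.

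[Be] D. I. Beketov, Generalized limits of finitely additive measures on locally compact groups, arXiv:2611.21199.

[BO] N. H. Bingham, A. J. Ostaszewski, The Steinhaus-Weil property: its converse, subcontinuity and Solecki amenability, arXiv:1607.00049.

[BO2] N. H. Bingham, A. J. Ostaszewski, Beyond Haar and Cameron-Martin: the Steinhaus support, *Topology Appl.* 260 (2019), 23–56; arXiv:1805.02325.

[Da] Dang Anh Tuan, A short proof of the converse to a theorem of Steinhaus, arXiv:1511.05657.

[Fo] G. B. Folland, *Real Analysis*, 2nd ed., Wiley, 1999.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Mo] Y. V. Mospan, A converse to a theorem of Steinhaus, *Real Anal. Exchange* 31 (2005), 291–294.

[Si] S. M. Simmons, A converse Steinhaus theorem for locally compact groups, *Proc. Amer. Math. Soc.* 49 (1975), 383–386.

[So] S. Solecki, Amenability, free subgroups, and Haar null sets in non-locally compact groups, *Proc. London Math. Soc.* (3) 93 (2006), 693–722.

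[St] K. Stromberg, An elementary proof of Steinhaus's theorem, *Proc. Amer. Math. Soc.* 36 (1972), 308.

[Xi] D. X. Xia, *Measure and Integration Theory on Infinite-Dimensional Spaces*, Academic Press, 1972.
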